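\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\cyc}{\langle\alpha\rangle}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[defn]{Remark}

\begin{document}

\title[Minimal rays in every dimension]{Minimal rays on manifolds of hyperbolic type \\ in every dimension}
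\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed manifold of any dimension that admits a metric of negative curvature. We prove that for a $C^\infty$-generic Riemannian or Finsler metric on $M$, almost every asymptotic direction has a single Busemann function up to constants, and its minimal rays laminate the universal cover. In addition, a residual set of Morse types contains exactly one minimal geodesic each. In the Riemannian case conformal perturbations suffice. For surfaces these statements are due to Schr\"oder and need no genericity. We show that from dimension three on they can fail for every direction and every type, and that the exceptional directions are uncountable for an open set of metrics.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $M$ is a closed connected manifold of dimension $n\geq2$ of hyperbolic type: it carries a Riemannian metric $g$ of negative sectional curvature. We denote the universal cover by $\pr:X\to M$, its deck group by $\Gamma$, the $g$-distance on $X$ by $d_g$ and the sphere at infinity by $\partial X$. The space $\G$ of oriented $g$-geodesics of $X$ is identified with the set of pairs of distinct points of $\partial X$.

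Let $F$ be a smooth Finsler metric on $M$, lifted to $X$. A unit speed $F$-geodesic in $X$ that minimizes length between any two of its points is called a \emph{ray} if it is defined on $[0,\infty)$, and a \emph{minimal geodesic} if it is defined on $\R$. By the work of Morse \cite{morse} and Klingenberg \cite{klingenberg}, each ray converges to a \emph{direction} $\xi\in\partial X$, and each minimal geodesic has the same endpoints as some $\gamma\in\G$, its \emph{type}. We write $\RR_+(\xi)$ for the set of initial vectors of rays with direction $\xi$, and $\M(\gamma)$ for that of minimal geodesics of type $\gamma$. The geodesic with initial vector $v$ is $c_v$. Minimal geodesics are counted up to shifts of time.

\begin{defn}\label{def regular}
A direction $\xi\in\partial X$ is \emph{regular} if the following hold.
\begin{itemize}
\item[(i)] The Busemann functions of any two rays with direction $\xi$ differ by a constant.
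\item[(ii)] The rays with direction $\xi$ laminate $X$: if $c,c'$ are two such rays and $c'(0)\in c(0,\infty)$, then $c'$ is a subray of $c$.
\end{itemize}
The \emph{width} of $\xi$ is
\[ w(\xi):=\sup\big\{\liminf_{t\to\infty}d_g(c_v[0,\infty),c_{v'}(t)) : v,v'\in\RR_+(\xi)\big\}. \]
We call $\xi$ \emph{dense} if a $g$-ray with direction $\xi$ has a dense orbit in the $g$-unit tangent bundle of $M$.
\end{defn}

Conditions (i) and (ii) are equivalent, and both follow from $w(\xi)=0$ (Lemma \ref{regular}). Since the geodesic flow of $g$ is ergodic, the dense directions have full Lebesgue (visual) measure.

For surfaces the picture is due to Schr\"oder. In \cite{S1} he showed, for every $F$, that the outermost minimal geodesics of the types ending at $\xi$ form a lamination for all but countably many $\xi$. He also showed that dense directions have width zero, and that $\M(\gamma)$ is a single geodesic for almost every $\gamma$. In \cite{S2} he proved $w(\xi)=0$ for every $\xi$ not fixed by a non-trivial element of $\Gamma$. These proofs use that a geodesic separates the plane. In higher dimensions, \cite[Remark 1.15]{S1} gives $w=0$ almost everywhere under the hypothesis that some $\M(\gamma)$ is a single geodesic. It is left open in \cite[Section 4]{S1} whether there is even a type whose minimal geodesics come arbitrarily close to each other, and \cite{S2} names the higher-dimensional case as a topic for future research.

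We show that the hypothesis holds generically in every dimension, but not always. Let $\FF$ be one of the following Baire spaces, with the $C^\infty$ topology:
\begin{itemize}
\item all Finsler metrics on $M$;
\item all reversible Finsler metrics, or all Riemannian metrics, on $M$;
\item the conformal class of a given Riemannian or reversible Finsler metric.
\end{itemize}

\begin{thm}[Generic metrics]\label{thm generic}
There is a residual subset of $\FF$ whose elements have the following properties.
\begin{enumerate}
\item Every dense direction has width zero and is regular. In particular, for almost every $\xi\in\partial X$ the rays with direction $\xi$ laminate $X$ and have the same Busemann function up to constants.
\item The types $\gamma$ for which $\M(\gamma)$ is a single geodesic form a dense $G_\delta$ subset of $\G$.
\end{enumerate}
\end{thm}

In contrast with the case of surfaces, the metric here has to be generic, and the exceptional directions are not claimed to be countable. Both restrictions are necessary.

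\begin{thm}[Examples]\label{thm examples}
Let $n\geq3$.
\begin{enumerate}
\item There is a Riemannian metric on $M$ for which no direction is regular, and every type contains two minimal geodesics at positive distance from each other.
\item There is a Riemannian metric on $M$ such that every Finsler metric $C^2$-close to it has uncountably many directions that are not regular.
\end{enumerate}
\end{thm}

\begin{remark}
Generic uniqueness of minimizers goes back to Ma\~n\'e \cite{mane1}. His convexity method has been applied in conformal classes to shortest closed geodesics \cite{S3} and to minimizing measures \cite{CM}. It determines the projection of a minimizing object to $M$. This is not enough here, because minimal geodesics of one type may cross in $M$. Moreover, a perturbation aimed at one arc of a minimal geodesic is repeated at all $\Gamma$-translates of that arc, and the geodesic may meet these infinitely often. This difficulty is absent for independent random weights on a hyperbolic group, where Basu and Mj \cite{BM} proved almost sure coalescence of rays in each fixed direction.

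We use rapidly oscillating perturbations. Their effect on geodesics transverse to the wave fronts is, to all orders, independent of the phase. So the phase can be used to shorten one arc while leaving the others essentially unchanged. The action potentials and semistatic curves below are adapted from Ma\~n\'e \cite{mane2}; compare also the homoclinic orbits of Contreras and Paternain \cite{CP}. The examples use the thin tubes of Hedlund \cite{hedlund}.
\end{remark}

\begin{remark}
For $n\geq3$ we do not know whether the set in Theorem \ref{thm generic} (2) has full measure for generic $F$. Our proof also does not cover the conformal class of a non-reversible metric.
\end{remark}

{\bf Structure of this paper.} Section \ref{sec rays} collects facts on rays and introduces the Ma\~n\'e set of an axis and its homoclinic geodesics. Section \ref{sec osc} contains the local estimates for oscillating perturbations. In Section \ref{sec generic} we derive two generic properties and deduce Theorem \ref{thm generic} from them. Theorem \ref{thm examples} is proved in Section \ref{sec examples}.

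\section{Minimal rays and the Ma\~n\'e set of an axis}\label{sec rays}

We write $l_F$ for the $F$-length, $d=d_F$ for the possibly non-symmetric distance on $X$, and $\pi$ for the projection of a tangent bundle. The differential of $\pr$ is again denoted by $\pr$. Norms $\|\cdot\|_{C^q}$ of metrics are taken on the $g$-unit tangent bundle. The letter $C$ stands for positive constants that may change from line to line and are uniform for metrics near $F$.

The \emph{Morse Lemma} \cite{morse,klingenberg}, \cite[III.H.1.7]{BH} says that a quasi-geodesic in $X$ lies within bounded Hausdorff distance of the $g$-geodesic with the same endpoints, with a bound depending only on the quasi-geodesic constants. We let $D$ be such a bound for the minimal segments, rays and minimal geodesics of all metrics near $F$.

\subsection{Regular directions}

A function $u:X\to\R$ is \emph{dominated} if $u(y)-u(x)\leq d(x,y)$ for all $x,y$. The \emph{excess} of a curve $c$ from $x$ to $y$ is then $l_F(c)-u(y)+u(x)$. It is non-negative and additive. Curves of zero excess are called \emph{$u$-calibrated}; they are minimal. Since minimal curves have no corners, we have the \emph{graph property}: a $u$-calibrated geodesic starting at an interior point of another one has the same velocity there.

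A \emph{weak KAM solution of direction $\xi$} is a dominated function that calibrates a ray with direction $\xi$ from every point. If $o\in X$ and $x_j\to\xi$, then the functions $d(o,x_j)-d(\cdot,x_j)$ subconverge to such a solution, called a horofunction \cite[Lemma 3.5]{S1}. In particular the Busemann function $u_c=\lim_{t\to\infty}(t-d(\cdot,c(t)))$ of a ray $c$ is a weak KAM solution, and it calibrates $c$. The next lemma is essentially contained in \cite{S1}.

\begin{lemma}\label{regular}
\begin{enumerate}
\item Each of the conditions (i), (ii) in Definition \ref{def regular} is equivalent to uniqueness, up to constants, of the weak KAM solution of direction $\xi$.
\item If $w(\xi)=0$, then $\xi$ is regular.
\item If some $\M(\gamma_0)$ is a single geodesic, then $w(\xi)=0$ for every dense $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Uniqueness implies (i), and (i) implies (ii) by the graph property. Under (ii), every weak KAM solution of direction $\xi$ calibrates every ray with direction $\xi$. So two solutions have the same differential wherever both are differentiable. Being Lipschitz, they differ by a constant.

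(2) Let $u,u'$ be two solutions. Let $c$ be a $u$-calibrated ray from $x$ and $c'$ a $u'$-calibrated ray from $y$. Then $u-u'$ is non-decreasing along $c$ and non-increasing along $c'$. The rays come arbitrarily close, so $(u-u')(x)\leq(u-u')(y)$. As $x,y$ are arbitrary, $u-u'$ is constant.

(3) Let $\gamma$ be a $g$-ray with dense direction $\xi$. There are $t_j\to\infty$ and $\tau_j\in\Gamma$ such that the vectors $d\tau_j(\dot\gamma(t_j))$ converge to a vector tangent to $\gamma_0$. By the Morse Lemma, for every ray $c$ with direction $\xi$ the curves $\tau_jc$ converge, after shifts of time, to the only geodesic in $\M(\gamma_0)$. Apply this to two rays.
\end{proof}

\subsection{The Ma\~n\'e set and its homoclinic geodesics}

Fix a primitive element $\al\in\Gamma-\{\id\}$, with axis $A\in\G$ from $\al^-$ to $\al^+$, and a point $o\in A$. We use the following standard facts. The stabilizer in $\Gamma$ of each of $\al^\pm$ is $\cyc$. The points $\al^-,\al^+$ lie in different $\Gamma$-orbits, and both orbits are dense in $\partial X$. In particular $A$ and $\sigma A$ have no common endpoint if $\sigma\notin\cyc$.

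Let $Z$ be the closed $(D+2)$-neighborhood of $A$. Let $h:X\to\R$ be the nearest point projection to $A\cong\R$, scaled so that $h(o)=0$ and $h\circ\al=h+1$. We write $\Delta h(c)$ for the increment of $h$ along a curve $c$. The sequence $d(o,\al^mo)$ is subadditive, and by the Morse Lemma it is additive up to a bounded error. Hence
\[ \ell=\ell(F):=\lim_{m\to\infty}d(o,\al^mo)/m \]
satisfies
\begin{equation}\label{eq height}
|d(x,y)-\ell\cdot(h(y)-h(x))|\leq C\qquad\text{for $x,y\in Z$ with $h(x)\leq h(y)$}.
\end{equation}
Also, $\ell$ is continuous in $F$, and $d(x,\al^mx)\geq m\ell$ for all $x\in X$ and $m\in\Z$.

For $\sigma=\id$ or $\sigma\in\Gamma-\cyc$, let $\gamma_\sigma\in\G$ run from $\al^-$ to $\sigma\al^+$, and define
\[ \Phi_\sigma(x,\sigma y):=\inf_{a,b\in\Z}\big(d(\al^{-a}x,\sigma\al^by)-(a+b)\ell\big),\qquad \Phi:=\Phi_{\id}. \]
These numbers are finite. For $\Phi$ this follows from $\Phi(x,x)=0$. For $\sigma\notin\cyc$ it holds because the minimal segments from $\al^{-a}x$ to $\sigma\al^by$ all meet one compact set. We have $\Phi_\sigma\leq\Phi\leq d$ and $\Phi_\sigma(\sigma x,\sigma y)\leq\Phi(x,y)$, as well as
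\begin{align}
\Phi_\sigma(\al^{-a}x,\sigma\al^by)&=\Phi_\sigma(x,\sigma y)+(a+b)\ell,\label{eq equiv}\\
\Phi_\sigma(x',\sigma y')&\leq\Phi(x',x)+\Phi_\sigma(x,\sigma y)+\Phi(y,y').\label{eq triangle}
\end{align}
In particular $\Phi_\sigma$ is $C$-Lipschitz. As an infimum of continuous functions, it is upper semi-continuous jointly in the metric and the two points.

Let $\Sub(F)$ be the set of dominated functions with $u\circ\al=u+\ell$. It contains every $\Phi(p,\cdot)$. Each $u\in\Sub(F)$ satisfies $u(y)-u(x)\leq\Phi(x,y)$ on $X$, and $|u-u(o)-\ell h|\leq C$ on $Z$.

\begin{defn}
We set
\[ \NN_\sigma(F):=\{v\in\M(\gamma_\sigma):\Phi_\sigma(c_v(t),c_v(t'))=t'-t\text{ for all }t\leq t'\}. \]
We call $\NN(F):=\NN_{\id}(F)$ the \emph{Ma\~n\'e set} of $A$, and put
\[ \varrho(F):=\sup\{\Phi(x,y)+\Phi(y,x):x,y\in\pi\NN(F)\}\geq0. \]
\end{defn}

\begin{lemma}\label{mane set}
\begin{enumerate}
\item Let $F_j\to F$ in $C^2$, and let $v_j\in\NN_\sigma(F_j)$ converge to $v$. Then $v\in\NN_\sigma(F)$. If $|t_j|\to\infty$, then all limit points of $\pr\dot c_{v_j}(t_j)$ lie in $\pr\NN(F)$.
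\item For $\e>0$, every minimal segment in $Z$ with sufficiently large $\Delta h$ passes within $\e$ of $\pi\NN(F)$. In particular $\NN(F)\neq\emptyset$.
\item The function $\varrho$ is upper semi-continuous.
\item Let $\varrho(F)=0$. Then $\Phi(x,y)=u(y)-u(x)$ for all $u\in\Sub(F)$ and $x,y\in\pi\NN(F)$, and $\pi$ is injective on $\NN(F)$. Moreover,
\[ \liminf_{m\to\infty}\big(d(p,\al^mp)-m\ell\big)=0\qquad\text{for all }p\in\pi\NN(F). \]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inequality $\Phi_\sigma(c(t),c(t'))\geq t'-t$ passes to limits by semi-continuity, and the type passes to limits by the Morse Lemma. If $t_j\to-\infty$, move $c_{v_j}(t_j)$ into a compact set by powers of $\al$. Each limit geodesic has type $A$, and it lies in $\NN(F)$ because $\Phi_\sigma\leq\Phi$. If $t_j\to\infty$, argue in the same way with $\sigma^{-1}c_{v_j}$.

(2) Fix $u\in\Sub(F)$. By \eqref{eq height} these segments have excess at most $C$. So long ones contain long subsegments of small excess. After translation by powers of $\al$, the subsegments subconverge to a complete $u$-calibrated geodesic in $Z$. It has type $A$ and belongs to $\NN(F)$.

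(3) This follows from (1), since $\Phi(x,y)+\Phi(y,x)$ is $\al$-invariant in each variable and $Z/\cyc$ is compact.

(4) The inequalities $u(y)-u(x)\leq\Phi(x,y)$ and $u(x)-u(y)\leq\Phi(y,x)$ add up to an equality, so both are equalities. Hence $u$ calibrates all geodesics of $\NN(F)$, and the graph property applies. Let $c$ be such a geodesic with $c(0)=p$. Since $\Phi(c(t),p)=-t$ for $t>0$, there is $m$ with $d(c(t),\al^mp)-m\ell\leq-t+1/t$. Then $m\ell\geq t-1/t$ and $d(p,\al^mp)-m\ell\leq1/t$.
\end{proof}

\section{Oscillating perturbations}\label{sec osc}

Fix $F\in\FF$ and an integer $q\geq8n+6$. We speak of the \emph{reversible case} if $\FF$ is not the space of all Finsler metrics.

\subsection{Cells and passes}

Let $v_0\in T_{x_0}M$ be a unit vector and $K\subset TM$ a compact set of unit vectors such that
\begin{equation}\label{eq K}
K\cap T_{x_0}M\text{ is countable},\quad v_0\notin K,\quad -v_0\notin K\text{ in the reversible case}.
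\end{equation}
In the reversible case put $\kappa\equiv1$. Otherwise let $\kappa:TM-0\to[0,1]$ be smooth and positively homogeneous of degree zero, equal to $1$ near $v_0$ and to $0$ near $-v_0$.

The annihilator of $v_0$ is not a countable union of proper subspaces. Hence there are coordinates $(\theta,y)\in\R\times\R^{n-1}$ near $x_0$ with
\[ d\theta(v_0)=0,\qquad(\theta\circ c_{v_0})''(0)>0, \]
such that each $v\in K\cap T_{x_0}M$ satisfies $d\theta(v)\neq0$ or $v\notin\supp\kappa$.

We now choose successively a closed coordinate ball $B^*$ around $x_0$ of $g$-diameter less than $1$, an open neighborhood $U\subset TM$ of $K\cap T_{x_0}M$, a number $\e>0$ and a closed ball $B\subset B^*$ around $x_0$. A \emph{pass} of a metric $G$ is a unit speed $G$-geodesic $c:[-\e,\e]\to M$ with $c(0)\in B$. It is \emph{transverse} if $\dot c(0)\in U$. If each choice is small enough, then by continuity the following hold for all $G$ that are $C^2$-close to $F$.
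\begin{itemize}
\item[(P1)] A geodesic with $c(0)\in B$ lies in the interior of $B^*$ for $|t|\leq3\e$, and outside $B$ for $\e/4\leq|t|\leq3\e$. So the visits of a geodesic to $B$ are covered by passes with disjoint parameter intervals.
\item[(P2)] All vectors of $K$ over $B$ lie in $U$.
\item[(P3)] Along a transverse pass, either $\dot c$ stays outside $\supp\kappa$, or else $|d\theta(\dot c)|\geq1/C$ throughout and $\theta(c(\pm\e))\notin\theta(B)$.
\item[(P4)] Along a pass with $\dot c(0)$ near $v_0$ we have $(\theta\circ c)''\geq1/C$, and $\kappa=1$ near $\dot c$.
\end{itemize}
We call these data a \emph{cell} for $(v_0,K)$. For a small smooth function $\varphi$ supported in $B$ and $G\in\FF$ near $F$, the metric
\[ G[\varphi]:=(1+\varphi\kappa)\,G \]
again belongs to $\FF$. We will use the functions
\begin{equation}\label{eq packet}
\varphi_\om=s\chi\cos(k\theta+\om),\qquad s=k^{-q-1},
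\end{equation}
where $k$ is large, $\om\in\R/2\pi\Z$ and $\chi:M\to[0,1]$ is smooth and supported in $B$.

A transverse pass of $F[\varphi]$ of the second kind in (P3) is a graph $y=y(\theta)$. It is an extremal of $\int L(\theta,y,y',\varphi)\,d\theta$, where $L(\theta,y,y',\lambda)$ is the value of $(1+\lambda\kappa)F$ on $\pm(1,y')$. This Lagrangian has positive definite Hessian in $y'$. Let $z$ consist of $y$, the momentum $\partial L/\partial y'$ and the arclength. Hamilton's equations take the form
\begin{equation}\label{eq ode}
dz/d\theta=Y(\theta,z,\varphi,\partial_y\varphi)
\end{equation}
with a fixed smooth map $Y$, and $z$ stays in a fixed compact part of its domain. The derivative $\partial_\theta\varphi$ does not occur. So for $\varphi=\varphi_\om$ the right hand side contains no factor $k$.

\subsection{Two estimates}

The first estimate is an application of classical single-frequency averaging.

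\begin{lemma}[Change of phase]\label{phase}
Fix $\chi$ and $N$. For large $k$, all $\om,\om'$ and every transverse pass of $F[\varphi_\om]$, there is a curve in $B^*$ with the same endpoints whose $F[\varphi_{\om'}]$-length is at most $2\e+C_Nk^{-N}$.
\end{lemma}

\begin{proof}
If the pass stays outside $\supp\kappa$, take the pass itself. Otherwise put $\psi=k\theta+\om$. Then \eqref{eq ode} has the form
\begin{equation}\label{eq average}
dz/d\theta=\bar Y(\theta,z)+k^{-j}R(\theta,z,\psi)
\end{equation}
with $j=0$. Here $R$ is $2\pi$-periodic with mean zero in $\psi$ and vanishes for $\theta\notin\theta(B)$. The maps $\bar Y,R$ do not depend on $\om$, and each of their derivatives is bounded uniformly in $k$.

Given such an equation, put $S=\int_0^\psi R\,d\psi$, which is periodic, and substitute $z=\tilde z+k^{-j-1}S(\theta,\tilde z,\psi)$. The term $k^{-j}R$ cancels, and we obtain $d\tilde z/d\theta=\bar Y(\theta,\tilde z)+k^{-j-1}R_1(\theta,\tilde z,\psi)$. The map $R_1$ has all the properties of $R$, except that its mean need not vanish. Absorbing the mean into $\bar Y$ gives \eqref{eq average} with $j+1$ in place of $j$.

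We repeat this until $j=N$. By (P3), all substitutions are the identity at both ends of the pass. Gronwall's inequality now shows that the solutions for $\om$ and $\om'$ with the same initial value have final values within $C_Nk^{-N}$ of each other. This applies in particular to their endpoints and lengths. Take the solution for $\om'$ and close the gap by a short arc.
\end{proof}

The second estimate concerns small supports. Fix a smooth $\chi_0:\R^n\to[0,1]$ supported in the open unit ball and equal to $1$ on the ball of radius $1/2$. For a coordinate ball $B(p,r)\subset B$ we use \eqref{eq packet} with
\begin{equation}\label{eq small}
\chi(x)=\chi_0((x-p)/r),\qquad k=r^{-(2n+6)}.
\end{equation}
Then $\|\varphi_\om\|_{C^q}\leq C/k$.

\begin{lemma}[Transverse and tangent passes]\label{gain}
Assume \eqref{eq small} with $r$ small. The following hold with constants independent of $p,r,\om$.
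\begin{enumerate}
\item Every transverse pass $c$ of $F[\varphi_\om]$ satisfies $|l_{F[\varphi_\om]}(c)-l_F(c)|\leq Cs^2r^{-2}$.
\item Let $c$ be a pass of $F$ as in (P4). Suppose that $\theta\circ c$ has a critical point $t_*$ with $c(t_*)\in B(p,r/4)$ and $\sin(k\theta(c(t_*))+\om)\geq1/2$. Then some curve with the same endpoints has $F[\varphi_\om]$-length at most $l_{F[\varphi_\om]}(c)-s^2k^{1/2}/C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $c$ is given by a solution $z$ of \eqref{eq ode}. Let $z_0$ solve the equation for $\varphi=0$ with the same initial value. Since $|\varphi_\om|+|\partial_y\varphi_\om|\leq Cs/r$, we have $|z-z_0|\leq Cs/r$. The difference of the two lengths is
\[ s\int\chi(\theta,y)\,a(\theta,z,\varphi_\om)\cos(k\theta+\om)\,d\theta \]
with a fixed smooth function $a$. Replacing $(z,\varphi_\om)$ by $(z_0,0)$ changes this by at most $Cs^2r^{-2}$. After the replacement, $2q+2$ integrations by parts bound it by $Cs(kr)^{-2q-2}\leq Cs^2$.

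(2) Let $b=a_1k^{-1/2}$, with a constant $a_1>0$ so small that $k\theta(c(t))$ varies by at most $1/10$ for $|t-t_*|\leq b$. On this interval, increase the $\theta$-coordinate of $c(t)$ by $\delta(1-|t-t_*|/b)$, where $\delta=a_2s$. Along both arcs we have $\chi=\kappa=1$, and between them $\sin(k\theta+\om)\geq1/4$.

Since $c$ is an $F$-geodesic, the first variation vanishes and the $F$-length grows by at most $C\delta^2/b$. The term $s\int\cos(k\theta+\om)F(\dot c)\,dt$ drops by at least $skb\delta/4-Cs\delta$. The total change is therefore at most
\[ s^2k^{1/2}\,(Ca_2^2/a_1-a_1a_2/4)+Ca_2s^2 . \]
Take for $a_2>0$ a sufficiently small constant.
\end{proof}

\section{Generic metrics}\label{sec generic}

\subsection{Forcing geodesics through a small ball}

We keep $F$ and $q$ as in Section \ref{sec osc}, and put $N_1=(2q+2)(2n+6)$.

\begin{prop}\label{funnel}
Let $\Omega\subset M$ be an open set that meets every complete $F$-geodesic. Let $F_j\in\FF$ converge to $F$ in $C^q$, with $F_j=F$ over $\Omega$, and let $r_j\to0$ be positive. After passing to a subsequence, there are
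\begin{itemize}
\item balls $B_j\subset X$ of diameter at most $Cr_j$, lying over $\Omega$ and in a fixed compact set,
\item metrics $G_j\in\FF$ with $\|G_j-F_j\|_{C^q}\leq r_j$ and $G_j=F_j$ outside $\pr B_j$,
\end{itemize}
with the following property. If a piecewise smooth curve $c$ in $Z$ misses $\cyc B_j$ and is a $G_j$-geodesic while it lies over $\Omega$, then
\begin{equation}\label{eq funnel}
\ell(G_j)\,\Delta h(c)\leq(1-r_j^{N_1})\,l_{G_j}(c)+C .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the cell.} Choose $u_j\in\Sub(F_j)$ with $u_j(o)=0$. Choose probability measures $\nu_j$ on the compact sets $\pr\M_{F_j}(A)$, invariant under the geodesic flows of the $F_j$. Along a subsequence, $u_j\to u\in\Sub(F)$ locally uniformly, and $\nu_j\to\nu$ weakly, where $\nu$ is an invariant probability measure on $\pr\M_F(A)$. The support of $\nu$ is invariant, so it contains a vector $v_0$ over a point $x_0\in\Omega$. Lift $v_0$ to $\tilde v_0\in\M_F(A)$. Let $O$ be a small open ball around $\pi\tilde v_0$ that is disjoint from its $\Gamma$-translates, and set
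\[ K:=\pr\{v\in\M_F(A):c_v\text{ is $u$-calibrated},\ \pi v\notin\cyc O\}. \]
This set is compact. By the graph property it has countably many vectors over $x_0$. The only lifts of $v_0$ of type $A$ are the $\cyc$-translates of $\tilde v_0$, so $v_0\notin K$. In the reversible case no lift of $-v_0$ has type $A$, since $\al^-\notin\Gamma\al^+$. Thus \eqref{eq K} holds. Take a cell for $(v_0,K)$ with $B^*\subset\Omega\cap\pr O$. Write $r=r_j$, and let $k,s$ be given by \eqref{eq small} and \eqref{eq packet}. Note that $s^2=r^{N_1}$ and $k^{1/2}r^n=r^{-3}$.

\emph{Step 2: lowering $\ell$.} Let $V$ be a small open neighborhood of $v_0$. For large $j$ we have $\nu_j(V)\geq1/C$. By the ergodic theorem there is a geodesic $c_j$ in $\M_{F_j}(A)$ such that, for large $T$, the segment $c_j[0,T]$ contains at least $T/C$ disjoint passes with central velocity in $V$. By (P4), $\theta$ has a critical point near $x_0$ on each of them. By the pigeonhole principle, at least $r^nT/C$ of these points lie in a single ball $B(p,r/4)$ with $B(p,r)\subset B$.

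The mean over $\om$ of the $F_j[\varphi_\om]$-length of $c_j[0,T]$ is $T$. Lemma \ref{gain} (2) applies to each selected pass for one third of all $\om$. Hence, for some $\om$, the endpoints of $c_j[0,T]$ are joined by a curve of $F_j[\varphi_\om]$-length at most $T(1-s^2r^{-3}/C)$. Put $G_j=F_j[\varphi_\om]$, and let $B_j$ be the lift of $B(p,r)$ in $O$. If $T$ was taken large enough, then \eqref{eq height}, applied to $F_j$ and to $G_j$, gives
\begin{equation}\label{eq lower}
\ell(G_j)\leq(1-s^2r^{-3}/C)\,\ell(F_j).
\end{equation}

\emph{Step 3: curves that miss $\cyc B_j$.} Let $c$ be as in the statement, parametrized by $G_j$-arclength. Its passes inside $\cyc O$ do not meet the perturbation. We claim that there are constants $L_0,e_0>0$ with the following property for large $j$. If a pass of $c$ outside $\cyc O$ is centered at a time $t$ at least $L_0$ away from the ends and is not transverse, then $c[t-L_0,t+L_0]$ has excess at least $e_0$ with respect to $F_j$ and $u_j$.

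Otherwise there are counterexamples with $j\to\infty$, $L_0\to\infty$ and $e_0\to0$. After translation by powers of $\al$, they subconverge to a complete $u$-calibrated geodesic in $Z$, which has type $A$. The central velocities converge as well, because passes are geodesics. Their limit projects to a vector of $K$ over $B$. By (P2) it lies in the open set $U$, a contradiction.

A non-transverse pass contributes at most $Cs$ to $l_{F_j}(c)-l_{G_j}(c)$. The intervals $[t-L_0,t+L_0]$ have bounded overlap. So for large $j$ the sum of these contributions is at most the excess of $c$, plus a constant for the ends. Lemma \ref{gain} (1) bounds the contributions of the transverse passes. The increment $\Delta u_j(c)$ is $l_{F_j}(c)$ minus the excess, so we obtain
\[ \ell(F_j)\,\Delta h(c)-C\leq\Delta u_j(c)\leq(1+Cs^2r^{-2})\,l_{G_j}(c)+C. \]
For small $r$, this and \eqref{eq lower} give \eqref{eq funnel}.
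\end{proof}

\begin{cor}\label{one class}
The set $\{F\in\FF:\varrho(F)=0\}$ is residual.
\end{cor}

\begin{proof}
Apply Proposition \ref{funnel} with $\Omega=M$ and $F_j=F$, and let $p\in B_j$. We work with the metric $G_j$. Let $c$ be a geodesic in $\NN(G_j)$ and $x=c(0)$. By \eqref{eq height} and \eqref{eq funnel} there are $t<0<t'$ and $a,b\in\Z$ with $c(t)\in\al^aB_j$ and $c(t')\in\al^bB_j$. By \eqref{eq equiv},
\[ t'-t=\Phi(c(t),c(t'))\leq(b-a)\ell+Cr_j , \]
and therefore
\[ \Phi(p,x)+\Phi(x,p)=\Phi(\al^ap,x)+\Phi(x,\al^bp)-(b-a)\ell\leq Cr_j. \]
The triangle inequality gives $\varrho(G_j)\leq Cr_j$. As $F$ and $q$ are arbitrary, the sets $\{\varrho<1/m\}$ are dense. They are open by Lemma \ref{mane set} (3).
\end{proof}

\subsection{Uniqueness of homoclinic geodesics}

\begin{prop}\label{one homoclinic}
For $F$ in a residual subset of $\FF$, we have $\varrho(F)=0$, and each $\NN_\sigma(F)$ with $\sigma\notin\cyc$ contains at most one geodesic.
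\end{prop}

\begin{proof}
Fix a countable family of closed coordinate balls $W\subset TX$ whose interiors form a base. The sets $\{G\in\FF:\NN_\sigma(G)\cap W\neq\emptyset\}$ are closed by Lemma \ref{mane set} (1), so their boundaries are nowhere dense. Let $F$ lie on none of these boundaries and satisfy $\varrho(F)=0$. Such $F$ form a residual set. Suppose that $\NN_\sigma(F)$ contains two different geodesics $c,c'$. For any balls $W\ni\dot c(0)$ and $W'\ni\dot c'(0)$ of the family,
\begin{equation}\label{eq persist}
\NN_\sigma(G)\text{ meets both $W$ and $W'$ for all $G\in\FF$ near $F$.}
\end{equation}
We will contradict this with two metrics that differ only in one phase.

\emph{Step 1: the cells.} Choose times $t_1,\dots,t_{2n+1}$ such that the points $\pr c(t_i)$ are distinct. Choose $\iota>0$ such that $\pr\circ c$ is injective on each $[t_i-\iota,t_i+\iota]$. Put
\[ v_i=\pr\dot c(t_i),\qquad K_i=\pr\big(\NN(F)\cup\dot c'(\R)\cup\{\dot c(t):|t-t_i|\geq\iota\}\big). \]
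By Lemma \ref{mane set} (1) and (4), $K_i$ is compact and has countably many vectors over each point. The type $\gamma_\sigma$ has trivial stabilizer and is not a translate of $A$, so $v_i\notin K_i$. In the reversible case $-v_i\notin K_i$, because $\al^-\notin\Gamma\al^+$.

Take cells for the pairs $(v_i,K_i)$, with a common $\e<\iota$, and mark their data by the index $i$. We choose the balls $B_i^*$ disjoint, and so small that $\Omega=M-\bigcup B_i^*$ meets every complete geodesic. We choose $B_i$ so small that $\pr c(t)\notin B_i$ for $\e/4\leq|t-t_i|\leq\iota$. Fix cut-off functions $\chi_i$ supported in $B_i$ and equal to $1$ near $\pi v_i$.

By Lemma \ref{mane set} (1) and (P2), the following holds if $W,W'$ are small and $G$ is $C^2$-close to $F$.
\begin{itemize}
\item[(T)] All passes of geodesics in $\NN(G)$, and of geodesics with initial vector in $\NN_\sigma(G)\cap W'$, are transverse. For a geodesic with initial vector in $\NN_\sigma(G)\cap W$, all visits to $B_i$ outside the \emph{main pass} $[t_i-\e,t_i+\e]$ belong to transverse passes.
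\end{itemize}
We fix such $W,W'$, with $W$ also small enough for Step 2. Then we fix $q\geq8n+6$ so large that $C^q$-closeness suffices in \eqref{eq persist}. Let $k\to\infty$ and $s=k^{-q-1}$. All constants below are independent of $k$.

\emph{Step 2: the phases.} For $v\in W$ let $c_v$ be the $F$-geodesic with initial velocity $v$, projected to $M$, and set
\[ I_i(v)=\int_{t_i-\e}^{t_i+\e}\chi_i(c_v)\,e^{\mathrm{i}k\theta_i(c_v)}F(\dot c_v)\,dt . \]
If $W$ is small, then by (P4) the function $\theta_i\circ c_v$ has exactly one critical point in this interval. It is non-degenerate, and $\chi_i=1$ there. The stationary phase formula gives $|I_i(v)|\geq k^{-1/2}/C$, uniformly on $W$. Moreover $I_i$ is $Ck$-Lipschitz.

So for large $k$ the map $v\mapsto(I_i(v)/|I_i(v)|)_i$ is $k^2$-Lipschitz. It sends the $2n$-dimensional ball $W$ to a torus of dimension $2n+1$. The $\delta$-neighborhood of its image has volume at most $C(k^2/\delta)^{2n}\delta^{2n+1}$, which tends to zero for $\delta=k^{-4n-1}$. Hence there are phases $\om_1,\dots,\om_{2n+1}$ such that each $v\in W$ has an index $i$ with $\big|e^{\mathrm{i}\om_i}I_i(v)/|I_i(v)|+1\big|\geq\delta$. For this index,
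\begin{equation}\label{eq misaligned}
\operatorname{Re}\big(e^{\mathrm{i}\om_i}I_i(v)\big)+|I_i(v)|\geq\tfrac12\delta^2|I_i(v)|\geq k^{-8n-3}.
\end{equation}

\emph{Step 3: the two metrics.} Let $F_k$ be obtained from $F$ by applying, in each cell, the perturbation $s\chi_i\cos(k\theta_i+\om_i)$. Then $F_k\to F$ in $C^q$ and $F_k=F$ over $\Omega$. Apply Proposition \ref{funnel} to this sequence, with radii $s^3$. For large $k$ in a subsequence we obtain a metric $G^0$ and a ball $B'\subset X$ over $\Omega$ of diameter $O(s^3)$. They satisfy \eqref{eq funnel} with the factor $1-\mu$, where $\mu=s^{3N_1}$.

By \eqref{eq persist} there is a geodesic $c^0$ in $\NN_\sigma(G^0)$ with $v=\dot c^0(0)\in W$. Choose $i$ as in \eqref{eq misaligned}, and choose $\om'$ with $e^{\mathrm{i}\om'}I_i(v)=-|I_i(v)|$. Let $G^1$ arise from $G^0$ by replacing $\om_i$ with $\om'$. By \eqref{eq persist} there is a geodesic $c^1$ in $\NN_\sigma(G^1)$ with $\dot c^1(0)\in W'$.

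The geodesic equations of $G^0$ and $F$ differ by $O(sk)$. So $c^0$ is $O(sk)$-close in $C^1$ to $c_v$ on bounded intervals, and the values of $k\theta_i$ along the two curves differ by $O(sk^2)$. By \eqref{eq misaligned}, passing from $G^0$ to $G^1$ shortens the main pass of $c^0$ in the $i$-th cell by at least
\begin{equation}\label{eq bonus}
s\,(k^{-8n-3}-Csk^2)\geq s^2 .
\end{equation}

\emph{Step 4: comparison.} We apply Lemma \ref{phase} in the $i$-th cell, with the fixed exponent $N$ for which $k^{-N}=\mu s^3$. Consider a geodesic segment of one of the metrics $G^0,G^1$ whose passes through this cell are complete and transverse. Replace each of them by the curve given by the lemma. We call the result the \emph{transfer} of the segment. Its length in the other metric is at most $1+O(\mu s^3)$ times the original length. Over $\Omega$ the curve is unchanged and $G^0=G^1$.

Write $\ell^j=\ell(G^j)$ for $j=0,1$. By (T) we can transfer arbitrarily long segments of geodesics in $\NN(G^0)$ and in $\NN(G^1)$. With \eqref{eq height} this gives
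\begin{equation}\label{eq ell}
|\ell^0-\ell^1|=O(\mu s^3).
\end{equation}

There is a constant $T_0$, larger than all $|t_1|+\e,\dots,|t_{2n+1}|+\e$, such that the tails $c^j(-\infty,-T_0]$ and $\sigma^{-1}c^j[T_0,\infty)$ lie within $D+1$ of $A$. Suppose that a long subsegment of such a tail, of length $L$, misses $\cyc B'$. After trimming its ends, apply \eqref{eq funnel} to it if $j=0$, and to its transfer if $j=1$. The transfer lies in $Z$, misses $\cyc B'$ and is a $G^0$-geodesic over $\Omega$. Together with \eqref{eq height} and \eqref{eq ell} we get
\[ L-C\leq(1-\mu+O(\mu s^3))L+C, \]
so $L=O(1/\mu)$.

Consequently $c^j$ has a segment of length $L_j=O(1/\mu)$ that contains $c^j[-T_0,T_0]$ and runs from $\al^{-a_j}B'$ to $\sigma\al^{b_j}B'$, with $a_j,b_j=O(1/\mu)$. Fix $p\in B'$, and let $V^j$ be the value $\Phi_\sigma(p,\sigma p)$ for the metric $G^j$. The definition of $\NN_\sigma$ and \eqref{eq equiv} give
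\[ L_j=V^j+(a_j+b_j)\ell^j+O(s^3). \]
Transfer the segment of $c^1$ to $G^0$ and use it as a competitor in the definition of $V^0$. By \eqref{eq ell} this yields $V^0\leq V^1+O(s^3)$. Now transfer the segment of $c^0$ to $G^1$, leaving its main pass in place. By \eqref{eq bonus} this yields $V^1\leq V^0-s^2+O(s^3)$. The two inequalities are incompatible for large $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm generic}}

No further perturbation is needed. The set $\M(\gamma_\sigma)$ may be larger than $\NN_\sigma(F)$, but suitable nearby axes single out the geodesic of $\NN_\sigma(F)$.

\begin{prop}\label{closing}
Let $\varrho(F)=0$ and $\sigma\notin\cyc$, and suppose that $\NN_\sigma(F)$ contains at most one geodesic. Then it contains exactly one, say $c$. Moreover, there are axes $\gamma_m\to\gamma_\sigma$ such that every sequence of minimal geodesics $c_m$ of type $\gamma_m$ converges to $c$ after shifts of time.
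\end{prop}

\begin{proof}
Call $d(x,y)-\Phi_\sigma(x,y)\geq0$ the \emph{defect} of a minimal segment from $x$ to $y$. By \eqref{eq triangle}, it does not increase when we pass to a subsegment. This has the following consequence.
\begin{itemize}
\item[$(*)$] If a sequence of minimal segments has endpoints tending to $\al^-$ and $\sigma\al^+$, and defects tending to zero, then all its limit geodesics lie in $\NN_\sigma(F)$.
\end{itemize}

Fix $p\in\pi\NN(F)$ and $u\in\Sub(F)$. By Lemma \ref{mane set} (4), the infimum defining $\Phi_\sigma(p,\sigma p)$ is approached along sequences $a_m,b_m\to\infty$. Suppressing the index $m$, we set
\[ e=a+b,\quad\beta=\sigma\al^e,\quad x=\al^{-a}p,\quad P=\Phi_\sigma(p,\sigma p)+e\ell=\Phi_\sigma(x,\beta x). \]
Then $d(x,\beta x)=P+o(1)$ as $m\to\infty$. By $(*)$, the geodesic $c$ exists, and the minimal segments from $x$ to $\beta x$ pass within $o(1)$ of $x_*=c(0)$. Hence
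\[ d(x_*,\beta x_*)\leq d(x_*,\beta x)+d(x,x_*)\leq P+o(1). \]

Let $\gamma_m$ be the axis of $\beta$. Since $\beta^{-1}o\to\al^-$ and $\beta o\to\sigma\al^+$, we have $\gamma_m\to\gamma_\sigma$. So $\gamma_m$ passes at bounded distance from $o$, hence from $\beta^{-1}o$, and hence from $\al^{-e}o$. Therefore, for each $i\in\Z$, the geodesic $\beta^{-i}c_m$ contains a segment in $Z$ along which $h$ runs from $-e+C$ to $-C$. By Lemma \ref{mane set} (2), this segment contains a point $y_i=\beta^{-i}c_m(t_i)$ within $o(1)$ of $\pi\NN(F)$, with $-2e/3\leq h(y_i)\leq-e/3$.

For $y,y'\in\pi\NN(F)$, Lemma \ref{mane set} (4) and two applications of \eqref{eq triangle} give $\Phi_\sigma(y,\sigma y')=\Phi_\sigma(p,\sigma p)+u(y')-u(y)$. Thus, uniformly in $i,j$,
\begin{equation}\label{eq cut}
\Phi_\sigma(y_i,\beta y_j)=P+u(y_j)-u(y_i)+o(1).
\end{equation}
Let $\e_m\to0$ bound all error terms so far, and choose integers $N=N_m\to\infty$ with $N\e_m\to0$. Let $E_i$ be the defect of $\beta^{-i}c_m[t_i,t_{i+1}]$, which joins $y_i$ to $\beta y_{i+1}$. Put $f_i=t_i-u(y_i)-iP$. By \eqref{eq cut},
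\[ |f_{i+1}-f_i-E_i|\leq\e_m . \]
The segment of $\beta^{-i}c_m$ in $Z$ has bounded excess, and at some time $t_i'$ it is at bounded distance from $x$. So $f_i=t_i'-u(x)-iP+O(1)$. By minimality, $t'_{i+N}-t'_i\leq Nd(x,\beta x)+C$. It follows that any $N$ consecutive defects have sum at most $C$.

We can therefore choose $-N\leq i<0<j\leq N$ with $E_i,E_j\leq C/N$. By $(*)$ there are times $t_-\in[t_i,t_{i+1}]$ and $t_+\in[t_j,t_{j+1}]$ at which $c_m$ is within $o(1)$ of $\beta^ix_*$ and $\beta^jx_*$, respectively. By minimality,
\[ t_+-t_-\leq(j-i)P+o(1). \]
Up to a gap $o(1)$ near $x_*$, the arcs $\beta^{-j}c_m[t_j,t_+]$ and $\beta^{-i}c_m[t_-,t_{i+1}]$ form a curve from $y_j$ to $\beta y_{i+1}$. By \eqref{eq cut},
\[ (t_+-t_j)+(t_{i+1}-t_-)\geq P+u(y_{i+1})-u(y_j)-o(1). \]
Subtracting gives $f_j-f_{i+1}\leq o(1)$, and so $E_{i+1}+\dots+E_{j-1}\to0$. In particular $E_0\to0$, and $(*)$ finishes the proof.
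\end{proof}

\begin{proof}[Proof of Theorem \ref{thm generic}]
Let $F$ lie in the residual set of Proposition \ref{one homoclinic}. Let $\G_j$ be the set of types $\gamma$ such that any two geodesics $c,c'$ in $\M(\gamma)$ satisfy
\[ d_g(c(t),c'(\R))<1/j\qquad\text{whenever }d_g(o,c(t))\leq j. \]
This set is open, since minimal geodesics whose types converge to $\gamma$ subconverge to geodesics in $\M(\gamma)$. By Proposition \ref{closing}, its closure contains $\tau\gamma_\sigma=(\tau\al^-,\tau\sigma\al^+)$ for all $\tau\in\Gamma$ and $\sigma\notin\cyc$. These types are dense in $\G$. Hence $\bigcap_j\G_j$ is a dense $G_\delta$ set, and it consists exactly of the types with a single minimal geodesic. This proves (2). Statement (1) now follows from Lemma \ref{regular}.
\end{proof}

\section{Examples in dimension at least three}\label{sec examples}

Let $n\geq3$. Let $\Theta_1,\Theta_2\subset M$ be disjoint embedded finite connected graphs whose fundamental groups map onto $\pi_1(M)$. Take closed regular neighborhoods $H_i$ of $\Theta_i$ with smooth boundary, together with exterior collars $\partial H_i\times[0,2]$, such that the two enlarged neighborhoods are disjoint. Let $t$ be the collar coordinate, with $t=0$ on $\partial H_i$. Let $g_0$ be a Riemannian metric on $M$ that has the form $dt^2+e^tg_{\partial H_i}$ on the collars.

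Let $\lambda:M\to[0,1]$ be a smooth function that vanishes on $H_1\cup H_2$, is a non-decreasing function of $t$ on the collars, and equals $1$ for $t\geq1$ and on the rest of $M$. Set
\[ g_R=(1+R\lambda)^2g_0 . \]
We consider Finsler metrics $F$ that are $C^2$-close to $g_R$, where the required closeness may depend on $R$. In this section all constants are independent of $R$ and $F$.

The preimage $X_i\subset X$ of $H_i$ is connected. Let $d_i$ be the distance on $X_i$ given by the $F$-length of curves in $X_i$. The inclusion $(X_i,d_i)\to(X,d_g)$ is a quasi-isometry with uniform constants. An \emph{excursion} is an $F$-geodesic arc that meets $X_1\cup X_2$ exactly in its endpoints.

\begin{lemma}\label{excursion}
An excursion from $x$ to $y$ has length at least $R(1+d_g(x,y))/C$.
\end{lemma}

\begin{proof}
Parametrize geodesics by $g_0$-arclength. In a collar, a geodesic of $g_R$ satisfies
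\[ \ddot t=\big(\tfrac12+\partial_t\log(1+R\lambda)\big)(1-\dot t^2)\geq\tfrac12(1-\dot t^2). \]
So a geodesic of $F$ satisfies $\ddot t\geq1/4$ whenever $|\dot t|\leq1/2$. Hence $t$ has no local maximum along it, and each arc in a collar has $g_0$-length at most $12$. Every maximal subarc of an excursion in $\{t<1\}$ is therefore adjacent to an arc crossing $\{1\leq t\leq2\}$. Thus the part of the excursion in $\{\lambda=1\}$ has $g_0$-length at least $1$, and it makes up at least $1/13$ of the total $g_0$-length.
\end{proof}

In particular, a minimal segment with endpoints in $X_1\cup X_2$ consists of arcs in $X_1\cup X_2$ separated by finitely many excursions.

\begin{proof}[Proof of Theorem \ref{thm examples} (1)]
By general position there is a diffeomorphism $J$ of $M$, isotopic to the identity, that moves $\Theta_1$ off itself. Take $\Theta_2=J\Theta_1$ and $H_2=JH_1$, and choose $g_0$ such that $J:H_1\to H_2$ is an isometry. Lift $J$ to a map $X\to X$ at bounded distance from the identity, again called $J$. Let $F$ be the norm of $g_R$.

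Define $\rho:X_1\cup X_2\to X_1$ to be the identity on $X_1$ and $J^{-1}$ on $X_2$. For large $R$, Lemma \ref{excursion} shows that an excursion from $x$ to $y$ has length at least $d_1(\rho x,\rho y)+1$. So if a minimal segment between $x,y\in X_1\cup X_2$ has $m$ excursions, then
\[ d(x,y)\geq d_1(\rho x,\rho y)+m . \]
In particular, minimal segments between points of $X_i$ stay in $X_i$. Taking limits, we find in every type one minimal geodesic in $X_1$ and one in $X_2$. These two sets are at positive distance from each other.

For any $\xi$, let $c\subset X_1$ be a ray with direction $\xi$. Then $Jc$ is also a ray with direction $\xi$. For $x\in X_1$ the inequality above gives
\[ u_c(x)-u_c(Jx)\geq1,\qquad u_{Jc}(x)-u_{Jc}(Jx)\leq-1. \]
Hence $\xi$ is not regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm examples} (2)]
Let $\al_1,\al_2\in\Gamma$ correspond to closed $g$-geodesics with different images and lengths $L_1,L_2$. Choose a small ball $D_i\subset M$ centered on the $i$-th geodesic and disjoint from the other one. The nearest point projection to the axis of $\al_i$ does not increase lengths, and it contracts them by a definite factor at a definite distance from the axis. So there is $\delta>0$ such that, for each $x$, the curves from $x$ to $\al_i^mx$ that avoid the lifts of $D_i$ have $g$-length at least $m(L_i+2\delta)-O(1)$.

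Choose $\Theta_i$ to contain a loop in the free homotopy class of $\al_i$ of $g$-length less than $L_i+\delta$. Arrange that $H_1\cap D_2=H_2\cap D_1=\emptyset$. Choose $g_0\geq g$, with equality along the two loops. Fix points $o_i\in X_i$ and set
\[ \Delta(\tau)=d_1(o_1,\tau o_1)-d_2(o_2,\tau o_2)\qquad(\tau\in\Gamma). \]
For the metric $g_R$ this function does not depend on $R$, and $\Delta(\al_1^m)\to-\infty$, $\Delta(\al_2^m)\to+\infty$ as $m\to\infty$.

Consider an infinite word in the two letters $\al_1^m,\al_2^m$, with initial subwords $\tau_0=\id,\tau_1,\tau_2,\dots$. For large $m$, the usual ping-pong argument shows that $\tau_jo$ converges to some $\xi\in\partial X$, and that different words give different $\xi$. Moreover the points $\tau_jo$ lie in order along the $g$-ray from $o$ to $\xi$, at a distance from it that is bounded independently of $m$. The Morse Lemma, applied to shortest curves in $X_i$, gives
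\[ |\Delta(\tau_{j+1})-\Delta(\tau_j)-\Delta(\tau_j^{-1}\tau_{j+1})|\leq C, \]
with $C$ independent of $m$.

Fix $m$ so large that, for all $F$ near $g_R$, appending $\al_1^m$ lowers $\Delta$ by at least $1$ and appending $\al_2^m$ raises it by at least $1$. Let $Q$ bound the size of these steps; it is independent of $R$. Choose the next letter freely when $|\Delta(\tau_j)|\leq Q$, and otherwise choose it so as to lower $|\Delta|$. A free choice occurs infinitely often. So for each $F$ we obtain uncountably many words with $|\Delta(\tau_j)|\leq2Q$ for all $j$. We show that their limits $\xi$ are not regular if $R$ is large.

For $x\in X$ put $b(x)=d_1(o_1,\tau_jo_1)$, where $j$ is chosen such that $\tau_jo$ is closest to the projection of $x$ onto the $g$-ray from $o$ to $\xi$. There is a constant $C'$, depending on $m$ but not on $R$, such that
\begin{align*}
b(y)-b(x)&\leq C'(1+d_g(x,y))&&\text{for }x,y\in X,\\
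b(y)-b(x)&\leq d_i(x,y)+C'&&\text{for }x,y\in X_i .
\end{align*}
The first inequality is clear, and so is the second if the two projections are at bounded distance. Otherwise, by the Morse Lemma and thinness of triangles, a shortest curve in $X_i$ from $x$ to $y$ passes near the projection of $x$ and then near that of $y$. The second inequality then follows from the triangle inequality for $d_i$ and from $|\Delta(\tau_j)|\leq2Q$.

Split a minimal segment into excursions and arcs in $X_1\cup X_2$. For large $R$, the two inequalities and Lemma \ref{excursion} give
\[ d(x,y)\geq b(y)-b(x)+R/(2C) \]
whenever $x$ and $y$ lie in different sets $X_i$. On the other hand, after enlarging $C'$ we have $b(o_i)\leq C'$ and $d(o_i,\tau_jo_i)\leq b(\tau_jo_i)+C'$. So for large $R$ and all $j$,
\[ d(o_2,\tau_jo_1)\geq d(o_1,\tau_jo_1)+1,\qquad d(o_1,\tau_jo_2)\geq d(o_2,\tau_jo_2)+1 . \]
Let $u_i$ be a horofunction of the sequence $\tau_jo_i\to\xi$. Then $u_1(o_1)-u_1(o_2)\geq1$, while $u_2(o_1)-u_2(o_2)\leq-1$. By Lemma \ref{regular} (1), $\xi$ is not regular.
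\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} R. Basu and M. Mj, \emph{First passage percolation on hyperbolic groups}, arXiv:1909.03427.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CM} G. Contreras and J. A. G. Miranda, \emph{On finite quotient Aubry set for generic geodesic flows}, arXiv:1809.05461.

\bibitem{CP} G. Contreras and G. P. Paternain, \emph{Connecting orbits between static classes for generic Lagrangian systems}, Topology 41 (2002), 645--666.

\bibitem{hedlund} G. A. Hedlund, \emph{Geodesics on a two-dimensional Riemannian manifold with periodic coefficients}, Ann. of Math. 33 (1932), 719--739.

\bibitem{klingenberg} W. Klingenberg, \emph{Geod\"atischer Fluss auf Mannigfaltigkeiten vom hyperbolischen Typ}, Invent. Math. 14 (1971), 63--82.

\bibitem{mane1} R. Ma\~n\'e, \emph{Generic properties and problems of minimizing measures of Lagrangian systems}, Nonlinearity 9 (1996), 273--310.

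\bibitem{mane2} R. Ma\~n\'e, \emph{Lagrangian flows: the dynamics of globally minimizing orbits}, Bol. Soc. Brasil. Mat. 28 (1997), 141--153.

\bibitem{morse} H. M. Morse, \emph{A fundamental class of geodesics on any closed surface of genus greater than one}, Trans. Amer. Math. Soc. 26 (1924), 25--60.

\bibitem{S1} J. P. Schr\"oder, \emph{Minimal rays on surfaces of genus greater than one}, arXiv:1404.0573.

\bibitem{S2} J. P. Schr\"oder, \emph{Minimal rays on surfaces of genus greater than one -- Part II}, arXiv:1409.1813.

\bibitem{S3} J. P. Schr\"oder, \emph{Uniqueness of shortest closed geodesics for generic Finsler metrics}, arXiv:1405.2756.

\end{thebibliography}

\end{document}
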